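\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Te}{Theorem}[section]
\newtheorem{Po}[Te]{Proposition}
\newtheorem{Lm}[Te]{Lemma}
\newenvironment{Pf}{\noindent\emph{Proof.}\ }{\hfill\rule{2mm}{2mm}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Local symmetric algebras of every even period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any integer $b\geq 2$ and any primitive $b$-th root of unity $q$, we prove that the algebra
defined by the relations $xy=qyx$ and $x^{b+1}=y^b$ is local, symmetric and periodic of period
$2b$. Its simple module has period $2b$ as well, and the minimal resolution of this module is
given by explicit matrices of size at most two. Consequently, over an algebraically closed field
of characteristic zero, the periods of local algebras are exactly the positive even integers, and
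each of them is reached by a symmetric algebra. In particular, the period of a symmetric algebra
cannot be bounded in terms of its quiver.
\end{abstract}

\section{Introduction}

Periodicity is the simplest behaviour that an infinite minimal resolution can have. Let $A$ be a
finite-dimensional algebra over an algebraically closed field $k$, and let $\Omega$ denote the
syzygy operator. A non-zero module $M$ is \emph{periodic} if $\Omega^m(M)\cong M$ for some
$m\geq 1$, and the least such $m$ is its \emph{period}. The algebra $A$ is periodic of period $m$
if it has this property as a module over $A^e=A\otimes A^{op}$. Its simple modules are then
periodic, with periods dividing $m$. We refer to the survey of Erdmann and
Skowro\'nski~\cite{es:survey} for the classification problem of these algebras. In the case of a
single simple module, a first question is the following.

\smallskip
(Q) Which integers occur as the period of a local algebra, or of its simple module?
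\smallskip

In the classical situations, only $1$, $2$ and $4$ occur. If $A$ is commutative and its simple
module is periodic, then $A\cong k[x]/(x^n)$ (see~\cite{avr:infinite}), and the period is at
most $2$. If $A$ is the group algebra of a $p$-group in characteristic $p$, periodicity forces
the group to be cyclic or generalized quaternion (\cite{ce:homol}, Chapter XII), and the period
divides $4$. It also divides $4$ for the simple module of a contraction algebra of a threefold
flop~\cite{dw:flops, dug:cluster}. Recently, Bobi\'nski, Hartung and Schr\"oer have characterized
the local algebras such that $\Omega^4(k)\cong k$ by means of generalized
potentials~\cite{bhs:esym}.

Large periods are known when there are many simple modules. They occur for self-injective
algebras of finite type~\cite{dug:finite} and for blocks with cyclic defect groups, but a simple
module of a periodic block with $n$ simple modules has period at most $\max(4,2n)$
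(see~\cite{es:blocks}). Chan, Darp\"o, Iyama and Marczinzik~\cite{cdim:trivial} obtained wild
symmetric algebras of arbitrarily large period as trivial extensions of fractionally Calabi-Yau
algebras. In their families too, the number of simple modules grows with the period. So (Q) is
closely related to a second question.

\smallskip
(Q') Is the period of a periodic symmetric algebra bounded by a function of the number of its
simple modules, or at least by a function of its quiver?
\smallskip

In this paper, we answer (Q) completely in characteristic zero, and we show that the answer to
(Q') is negative for any number of simple modules.

\begin{Te}\label{periods}
Let $k$ be an algebraically closed field of characteristic zero, and let $m\geq 1$.
\\ 1) There exists a local $k$-algebra of period $m$ if and only if $m$ is even.
\\ 2) There exists a local $k$-algebra whose simple module has period $m$ if and only if $m=1$ or
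$m$ is even.
\\ 3) For any even $m$, there exists a local symmetric $k$-algebra with at most two generators
such that the algebra and its simple module both have period $m$.
\\ 4) For any $n\geq 1$, there exists a connected quiver with $n$ vertices and $2n$ arrows having
the following property. For any multiple $m\geq 4$ of $2n$, it is the quiver of a symmetric
$k$-algebra of period $m$, all of whose simple modules have period $m$.
\end{Te}

The parity conditions are elementary, so the point is the construction of the algebras. They are
defined by two binomial relations and make sense over any field containing the appropriate root
of unity. Their properties are gathered in the next statement, in which one may take $a=b+1$.

\begin{Te}\label{family}
Let $a>b\geq 2$ be integers such that $a\equiv 1 \pmod b$. Let $k$ be a field containing a
primitive $b$-th root of unity $q$. Let $A=A(a,b,q)$ be the $k$-algebra with generators $x$, $y$
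and relations
$$xy=q\,yx, \qquad x^a=y^b.$$
1) $A$ is local and symmetric, of dimension $a(b+1)$.
\\ 2) The simple module $k$ has period $2b$. Its minimal resolution repeats an exact sequence
$$0\longrightarrow k\longrightarrow A\longrightarrow
\underbrace{A^2\longrightarrow \cdots \longrightarrow A^2}_{2b-2}
\longrightarrow A\longrightarrow k\longrightarrow 0 .$$
3) $A$ is a periodic algebra of period $2b$.
\\ 4) The isomorphism class of $A$ determines $a$, $b$ and $q$.
\\ 5) If $k$ is algebraically closed and $b\geq 3$, then $A$ is wild.
\end{Te}

The algebra $A$ is a quotient of a skew polynomial ring by a normal element, and the congruence
on $a$ makes it symmetric (Section 2). The resolution of $k$ is obtained in Section 3. Its
matrices are modelled on the matrix factorizations~\cite{eis:ci} of the plane curve $x^a=y^b$,
but the exponents of $y$ move by one unit every two steps, and this is the reason for the long
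period. The periodicity of $k$ gives the periodicity of $A$ only up to an
automorphism~\cite{gss:hoch}, and Enomoto has shown that such an automorphism may have infinite
order modulo inner automorphisms~\cite{eno:period}. We prove in Section 4 that it is the identity
in our case. The remaining assertions are proved in Section 5.

When $b=2$, we recover the contraction algebras of Laufer's flops, computed by Donovan and
Wemyss~\cite{dw:flops}, for which 1), 2) and the periodicity are not new. The use of a root of
unity to control a period goes back to Schulz~\cite{sch:qf} and to Gasharov and
Peeva~\cite{gp:bounded}. Their periodic modules are not simple, and over their algebras the simple
module has unbounded Betti numbers. In characteristic $p>0$, Theorem~\ref{family} provides the
periods $2b$ with $b$ prime to $p$. We do not treat the other values of $b$ in that case.

\section{A family of local symmetric algebras}

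Until the end of Section 4, the data $k$, $a$, $b$, $q$ and $A$ are as in Theorem~\ref{family}.
Modules are left modules unless otherwise stated. Note that $q^a=q\neq 1$. We set
$$d=a(b+1), \qquad z=x^{a-1}.$$
The element $x^b$ is central in $A$, hence so is $z$. Moreover
$y^{b+1}=x^ay=q\,yx^a=q\,y^{b+1}$. Thus the following relations hold in $A$:
\begin{equation}\label{rules}
zx=y^b, \qquad y^{b+1}=0, \qquad zxy=zyx=0, \qquad xy^j=q^jy^jx \quad (j\geq 0).
\end{equation}
Let $N=k[y]/(y^{b+1})$.

\begin{Lm}\label{basis}
The monomials $y^jx^i$, $0\leq j\leq b$, $0\leq i\leq a-1$, form a basis of $A$. In particular
$\dim A=d$, and $N$ is a subalgebra over which $A$ is free on the left and on the right, with
basis $1,x,\ldots ,x^{a-1}$.
\end{Lm}
\begin{Pf}
Let $S=N[x;\sigma]$ be the skew polynomial ring defined by the automorphism $\sigma(y)=qy$, and
let $f=x^a-y^b\in S$. Since $y^{b+1}=0$ in $A$, we have $A=S/(f)$. In $S$, one has $fx=xf$
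because $q^b=1$, and $fy=x^ay=q\,yx^a=q\,yf$. Hence the two-sided ideal $(f)$ is equal to $Sf$.
As $f$ is monic of degree $a$ in $x$, Euclidean division shows that $S/Sf$ is a free left
$N$-module with basis $1,x,\ldots ,x^{a-1}$. The statement on the right follows from
$x^iy^j=q^{ij}y^jx^i$.
\end{Pf}

We grade $A$ by $\deg x=b$ and $\deg y=a$. Since $a$ and $b$ are coprime, the monomials of
Lemma~\ref{basis} have pairwise distinct degrees. So each homogeneous component of $A$ has
dimension at most $1$. The highest degree is $b(2a-1)$, and it is the degree of $y^bz$.

\begin{Po}\label{symmetric}
The algebra $A$ is local and symmetric.
\end{Po}
\begin{Pf}
The ideal $J=(x,y)$ is nilpotent and $A/J=k$, so $A$ is local with radical $J$. Let
$t:A\rightarrow k$ be the coefficient of $y^bz$ in the above basis. The product of $y^jx^i$ by
$y^{b-j}x^{a-1-i}$ is a non-zero multiple of $y^bz$, and its product by any other basis monomial
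is homogeneous of another degree. Therefore the form $(u,v)\mapsto t(uv)$ is non-degenerate.

It suffices to check that $t(uv)=t(vu)$ when $u$ is a generator and $v$ is a basis monomial of the
complementary degree. If $u=x$, then $v=y^bx^{a-2}$, which commutes with $x$ because $q^b=1$. If
$u=y$, then $v=y^{b-1}z$, which commutes with $y$ because $z$ is central.
\end{Pf}

\section{The minimal resolution of the simple module}

Elements of free modules are written as rows, and matrices act on them by right multiplication.
Introduce
\begin{equation}\label{matrices}
E_j=\begin{pmatrix} z & -y^{b-j}\\ -q^jy^j & x \end{pmatrix},
\qquad
F_j=\begin{pmatrix} x & q^{-j}y^{b-j}\\ y^{j+1} & q^{-j}zy \end{pmatrix},
\end{equation}
where $1\leq j\leq b-1$ for $E_j$, and $0\leq j\leq b-1$ for $F_j$. All the entries belong to $J$.

\begin{Lm}\label{complex}
For $1\leq j\leq b-1$, one has $E_jF_{j-1}=0$ and $F_jE_j=0$.
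\end{Lm}
\begin{Pf}
We have
$$E_jF_{j-1}=\begin{pmatrix}
zx-y^b & q^{1-j}(zy^{b-j+1}-y^{b-j}zy)\\
xy^j-q^jy^jx & q^{1-j}(xzy-q^jy^{b+1})
\end{pmatrix}$$
and
$$F_jE_j=\begin{pmatrix}
xz-y^b & q^{-j}y^{b-j}x-xy^{b-j}\\
y^{j+1}z-zy^{j+1} & q^{-j}zyx-y^{b+1}
\end{pmatrix}.$$
The eight entries vanish by (\ref{rules}), since $z$ is central and $q^{b-j}=q^{-j}$.
\end{Pf}

Exactness will follow from upper bounds for the dimensions of the cokernels. The first bound is
the place where the order of $q$ has to be exactly $b$.

\begin{Lm}\label{bounds}
For $1\leq j\leq b-1$, one has
\\ 1) $\dim (A^2/A^2E_j)\leq d-1$,
\\ 2) $\dim (A^2/A^2F_j)\leq d+1$.
\end{Lm}
\begin{Pf}
1) The module $C=A^2/A^2E_j$ has two generators $u$, $v$ satisfying
$$zu=y^{b-j}v, \qquad xv=q^jy^ju.$$
Multiplying the first relation by $y^j$ and using the second one, we get
$$y^jzu=y^bv=zxv=q^jy^jzu.$$
As $q^j\neq 1$, it follows that $y^jzu=0$. So the $b-j+1$ basis monomials $y^{\ell}z$,
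$j\leq \ell\leq b$, annihilate $u$, and $\dim Au\leq d-(b-j+1)$. The quotient $C/Au$ is generated
by an element annihilated by $x$ and $y^{b-j}$, so its dimension is at most $b-j$ by
Lemma~\ref{basis}. Hence $\dim C\leq d-1$.

2) The module $C=A^2/A^2F_j$ has two generators $u$, $v$ satisfying
$$xu=-q^{-j}y^{b-j}v, \qquad y^{j+1}u=-q^{-j}zyv.$$
Multiply the first relation by $zy$. Since $zyx=0$, we obtain $y^{b-j+1}zv=0$. So the $j$ basis
monomials $y^{\ell}z$, $b-j+1\leq \ell\leq b$, annihilate $v$, and $\dim Av\leq d-j$. The quotient
$C/Av$ is generated by an element annihilated by $x$ and $y^{j+1}$, so its dimension is at most
$j+1$. Hence $\dim C\leq d+1$.
\end{Pf}

Set $P_0=P_{2b-1}=A$, and $P_n=A^2$ for $1\leq n\leq 2b-2$. For $1\leq n\leq 2b-1$, let
$\partial_n:P_n\rightarrow P_{n-1}$ be given by the matrix $D_n$, where
$$D_1=\begin{pmatrix} x\\ y\end{pmatrix}, \qquad D_{2b-1}=\begin{pmatrix} x & qy\end{pmatrix},$$
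$$D_{2j}=E_j \quad (1\leq j\leq b-1), \qquad D_{2j+1}=F_j \quad (1\leq j\leq b-2).$$
Observe that $D_1$ is the first column of $F_0$ and that $D_{2b-1}$ is the first row of $F_{b-1}$.
By Lemma~\ref{complex}, we get a complex
\begin{equation}\label{res}
P_{2b-1}\stackrel{\partial_{2b-1}}{\longrightarrow}P_{2b-2}\longrightarrow\cdots
\stackrel{\partial_2}{\longrightarrow}P_1\stackrel{\partial_1}{\longrightarrow}P_0
\longrightarrow k\longrightarrow 0 .
\end{equation}

\begin{Po}\label{simple}
The complex (\ref{res}) is the beginning of a minimal free resolution of $k$. For
$1\leq n\leq 2b-1$, one has $\dim\Omega^n(k)=d+(-1)^n$, while $\Omega^{2b}(k)\cong k$. In
particular, $k$ has period $2b$.
\end{Po}
\begin{Pf}
The second row of $F_{b-1}$ is $z$ times the first one, so $D_{2b-1}$ and $F_{b-1}$ have the same
cokernel. Thus Lemma~\ref{bounds} says that
\begin{equation}\label{coker}
\dim \mathrm{coker}\,\partial_{n+1}\leq d+(-1)^n, \qquad 1\leq n\leq 2b-2.
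\end{equation}
The image of $\partial_1$ is $J$, so the complex is exact at $P_0$ and
$\dim \mathrm{im}\,\partial_1=d-1$. Let $1\leq n\leq 2b-2$, and assume that
$\dim \mathrm{im}\,\partial_n=d+(-1)^n$. The map $\partial_n$ induces a surjection from
$\mathrm{coker}\,\partial_{n+1}$ onto $\mathrm{im}\,\partial_n$, which is bijective by
(\ref{coker}). Hence the complex is exact at $P_n$, and
$$\dim \mathrm{im}\,\partial_{n+1}=2d-(d+(-1)^n)=d+(-1)^{n+1}.$$
By induction, (\ref{res}) is exact and $\dim \mathrm{im}\,\partial_{2b-1}=d-1$. As
$\dim P_{2b-1}=d$, the kernel of $\partial_{2b-1}$ is one-dimensional, so it is isomorphic to $k$.
The resolution is minimal since its matrices have entries in $J$. Finally $d\pm 1>1$, so no
earlier syzygy is simple.
\end{Pf}

We shall need the degree in which $k$ reappears. Give the first and second basis vectors of
$P_{2j}$ the degrees $jab$ and $(j-1)ab+ja+b$, and those of $P_{2j+1}$ the degrees $jab+b$ and
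$jab+(j+1)a$, the second vector being absent from $P_0$ and $P_{2b-1}$. Then all the maps
$\partial_n$ preserve the degree. The kernel of $\partial_{2b-1}$ is spanned by $y^bz$ times the
generator of $P_{2b-1}$. Therefore $\Omega^{2b}(k)$ lies in degree
\begin{equation}\label{degree}
(b-1)ab+b+b(2a-1)=ab(b+1).
\end{equation}

\section{The period of $A$ as a bimodule}

Let $Q_{\bullet}\rightarrow A$ be a minimal graded free resolution of $A$ over $A^e$, and let
$M_n=\Omega^n_{A^e}(A)\subseteq Q_{n-1}$. The first step is the graded local case of an argument
of Green, Snashall and Solberg~\cite{gss:hoch}, which we include for completeness.

\begin{Lm}\label{twist}
1) For any $n\geq 1$, $M_n$ is free as a left and as a right $A$-module, and
$M_n\otimes_Ak\cong\Omega^n(k)$ as graded modules.
\\ 2) There exist an element $e\in M_{2b}$ of degree $ab(b+1)$ and non-zero scalars $\lambda$,
$\mu$ such that $M_{2b}$ is freely generated by $e$ on either side, and
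$$ex=\lambda\,xe, \qquad ey=\mu\,ye, \qquad \lambda^a=\mu^b .$$
\end{Lm}
\begin{Pf}
1) The augmented complex $Q_{\bullet}\rightarrow A$ splits as a complex of right modules, and as a
complex of left modules. So $M_n$ is projective, hence free, on each side, and
$Q_{\bullet}\otimes_Ak$ is a free resolution of $k$ whose $n$-th syzygy is $M_n\otimes_Ak$. This
resolution is minimal, because the radical of $A^e$ is $J\otimes A+A\otimes J$.

2) By Proposition~\ref{simple} and (\ref{degree}), $M_{2b}$ is free of rank one on the right, with
a generator $e$ of degree $ab(b+1)$. Its dimension is $d$, so it has rank one on the left as well.
As $e$ spans the component of lowest degree, it is also a left generator. The rule
$eu=\varphi(u)e$ then defines a graded automorphism $\varphi$ of $A$. The components of degrees $b$
and $a$ are $kx$ and $ky$, so $\varphi(x)=\lambda x$ and $\varphi(y)=\mu y$. Applying $\varphi$ to
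the non-zero element $x^a=y^b$, we get $\lambda^a=\mu^b$.
\end{Pf}

We determine $\mu$ by restriction to the subalgebra $N$. For $c\in k^{\times}$, let $N_c$ be the
$N$-bimodule which is free of rank one on the left and in which $wy=c\,yw$ for any element $w$.
Writing $N^e=k[r,s]/(r^{b+1},s^{b+1})$, where $r$ and $s$ are the left and right multiplications
by $y$, we have $N_c=N^e/(s-cr)$. These bimodules are indecomposable, non-projective and pairwise
non-isomorphic. The usual resolution of a truncated polynomial ring, in which $r$ is replaced by
$cr$, is a minimal resolution of $N_c$. Its differentials are alternately the multiplications by
$s-cr$ and by $\sum_{i=0}^b s^i(cr)^{b-i}$. In particular,
\begin{equation}\label{trunc}
\Omega^2_{N^e}(N_c)\cong N_c .
\end{equation}

\begin{Lm}\label{mu}
One has $\mu=1$.
\end{Lm}
\begin{Pf}
Lemmas~\ref{basis} and~\ref{twist} give the decompositions of $N$-bimodules
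$$A=\bigoplus_{i=0}^{a-1}Nx^i\cong\bigoplus_{i=0}^{a-1}N_{q^i}, \qquad
M_{2b}=\bigoplus_{i=0}^{a-1}Nx^ie\cong\bigoplus_{i=0}^{a-1}N_{\mu q^i}.$$
Since $A$ is free over $N$ on both sides, $Q_{\bullet}$ is a free resolution of $A$ over $N^e$. So
$M_{2b}$ is isomorphic to $\Omega^{2b}_{N^e}(A)$ up to projective summands, and
$\Omega^{2b}_{N^e}(A)\cong A$ by (\ref{trunc}). According to the Krull-Schmidt theorem, the two
lists $(q^i)_{0\leq i<a}$ and $(\mu q^i)_{0\leq i<a}$ coincide up to order. Write $a=hb+1$. In the
first list, the value $1$ occurs $h+1$ times and any other value occurs at most $h$ times. In the
second list, the value $\mu$ occurs $h+1$ times. Thus $\mu=1$.
\end{Pf}

\begin{Lm}\label{lambda}
One has $\lambda^b=1$.
\end{Lm}
\begin{Pf}
Since $x^b$ is central, $\gamma(w)=x^bw-wx^b$ defines an endomorphism of the complex of bimodules
$Q_{\bullet}$. It lifts the zero endomorphism of $A$, so it is null-homotopic. Consequently the
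restriction of $\gamma$ to $M_{2b}$ factors through the free bimodule $Q_{2b}$. This restriction
is the left multiplication by $(1-\lambda^b)x^b$.

The ideal $Ay=yA$ is spanned by the basis monomials $y^jx^i$ with $j\geq 1$, so the module
$X=A/Ay$ has the basis $1,x,\ldots ,x^{a-1}$. We have $M_{2b}\otimes_AX=Ae/Aye\cong X$, and
$Q_{2b}\otimes_AX$ is free. Hence the multiplication by $(1-\lambda^b)x^b$ on $X$ factors through
a free module.

On the other hand, a morphism $X\rightarrow A$ sends the generator to an element $u$ such that
$yu=0$. By Lemma~\ref{basis}, such an element belongs to $y^bA\subseteq yA$. Any morphism
$A\rightarrow X$ vanishes on $yA$, because $yX=0$. So an endomorphism of $X$ which factors through
a free module is zero. As $b<a$, the element $x^b$ does not annihilate $X$, and we conclude that
$\lambda^b=1$.
\end{Pf}

\begin{Po}\label{bimodule}
The algebra $A$ is periodic of period $2b$.
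\end{Po}
\begin{Pf}
The three lemmas give $\mu=1$ and $\lambda^a=\lambda^b=1$. Since $a$ and $b$ are coprime,
$\lambda=1$. So $u\mapsto ue$ is a bimodule isomorphism from $A$ to $M_{2b}$. For $1\leq n<2b$, we
have $\dim M_n=d\,(d+(-1)^n)\neq d$, so $M_n$ is not isomorphic to $A$.
\end{Pf}

\section{Classification, coverings and the set of periods}

\begin{Po}\label{classif}
1) The algebras $A(a,b,q)$ and $A(a',b',q')$ are isomorphic only if $(a,b,q)=(a',b',q')$.
\\ 2) If $k$ is algebraically closed and $b\geq 3$, then $A(a,b,q)$ is wild.
\end{Po}
\begin{Pf}
1) Let $\psi$ be an isomorphism from the first algebra to the second one. The period gives $b=b'$,
and then the dimension gives $a=a'$. If $b=2$, we have $q=q'=-1$. Assume that $b\geq 3$. Modulo
$J^3$, the only relation is the quadratic one, so the linear part of $\psi$ sends the tensor
$xy-qyx$ to a multiple of $xy-q'yx$. The images of these tensors in the commutative polynomial
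ring are non-zero multiples of $xy$. Hence the linear part of $\psi$ preserves or exchanges the
lines $kx$ and $ky$. Now for $u\in J$, the class of $u^b$ modulo $J^{b+1}$ depends only on the
class of $u$ modulo $J^2$. One has $y^b=x^a\in J^{b+1}$, whereas $x^b\notin J^{b+1}$, as is seen in
the quotient $A/Ay=k[x]/(x^a)$. So the two lines are preserved, and $q=q'$.

2) Ringel proved that $k\langle x,y\rangle/(x^2,\,xy-\alpha yx,\,y^2x,\,y^3)$ is wild for any
$\alpha\neq 0$~\cite{rin:local}. The cube of the radical of this algebra is zero. So, for
$\alpha=q$ and $b\geq 3$, it is a quotient of $A(a,b,q)$.
\end{Pf}

Propositions~\ref{symmetric}, \ref{simple}, \ref{bimodule} and~\ref{classif}, together with
Lemma~\ref{basis}, prove Theorem~\ref{family}. We now pass to several simple modules. Let
$\Gamma_n$ be the quiver formed by an oriented cycle of length $n$, with an extra loop at each
vertex.

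\begin{Po}\label{cover}
Let $n$ be a divisor of $b$, and set $\zeta=q^{b/n}$. Let $G$ be the cyclic group of order $n$
generated by the automorphism $x\mapsto x$, $y\mapsto\zeta y$ of $A=A(a,b,q)$. Then the skew group
algebra $B=A\rtimes G$ is symmetric and has quiver $\Gamma_n$. The algebra $B$ and all its simple
modules have period $2b$.
\end{Po}
\begin{Pf}
Since $k$ contains a primitive $n$-th root of unity, we have $kG\cong k^n$, and the radical of $B$
is $J\otimes kG$. The simple $B$-modules are the $n$ characters of $G$. The $G$-module $J/J^2$ is
the sum of the trivial character and of a faithful one, so the quiver of $B$ is $\Gamma_n$. The
form $t$ of Proposition~\ref{symmetric} is $G$-invariant. Hence
$\sum_{g\in G}u_g\,g\mapsto t(u_1)$ is a symmetrizing form on $B$.

As $b\equiv 0$ and $a\equiv 1$ modulo $n$, the generator of $G$ acts on the component of degree
$i$ of $A$ by $\zeta^i$. Let it act by the same rule on any graded $A$-bimodule $M$. Then
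$M\otimes kG$ is a $B$-bimodule, with $g(w\otimes h)g'=g(w)\otimes ghg'$ and
$u(w\otimes h)u'=uwh(u')\otimes h$. The functor $M\mapsto M\otimes kG$ is exact. It sends a graded
free bimodule $A\otimes V\otimes A$ to $B\otimes_{kG}(V\otimes kG)\otimes_{kG}B$, which is
projective because $kG$ is separable. The degree $ab(b+1)$ of $e$ is divisible by $n$, so
$M_{2b}\otimes kG\cong B$. Since $B$ is an indecomposable non-projective bimodule, it follows that
$\Omega^{2b}_{B^e}(B)\cong B$.

The periods of $B$ and of its simple modules therefore divide $2b$. The minimal projective
resolution of a simple $B$-module restricts to a minimal free resolution of $k$ over $A$. So these
periods are all equal to $2b$, by Proposition~\ref{simple}.
\end{Pf}

\noindent\emph{Proof of Theorem~\ref{periods}.} Let $L$ be a local $k$-algebra such that
$\Omega^m(k)\cong k$ with $m$ odd. Projective $L$-modules are free, so
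$\dim\Omega^m(k)\equiv(-1)^m$ modulo $\dim L$. Hence $\dim L$ divides $2$. As $L\neq k$, we get
$L\cong k[x]/(x^2)$. The simple module of this algebra has period $1$. Its first bimodule syzygy is
the twist of $L$ by the non-inner automorphism $x\mapsto -x$, so the algebra itself has period $2$.
Since $\Omega^m_{L^e}(L)\cong L$ implies $\Omega^m(k)\cong k$, the conditions in 1) and 2) are
necessary, and the value $m=1$ occurs in 2).

Their sufficiency for even $m$ follows from 3). To prove 3), take $k[x]/(x^3)$ if $m=2$. If $m=2b$
with $b\geq 2$, choose a primitive $b$-th root of unity $q$ in $k$ and apply Theorem~\ref{family}
to $A(b+1,b,q)$. Finally, if $m=2b\geq 4$ is a multiple of $2n$, then $n$ divides $b$, and
Proposition~\ref{cover} gives 4) with the quiver $\Gamma_n$. \hfill\rule{2mm}{2mm}

\end{document}
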